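\documentclass[12pt,reqno]{amsart}
\usepackage{a4,amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newenvironment{thmenumerate}{\begin{enumerate}[label=\textup{(\roman*)}]}{\end{enumerate}}
\DeclareMathOperator{\per}{per}

\title[Transitions and atomicity for power-free languages]
{Transitions and atomicity for power-free languages under the factor ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the words over a $k$-letter alphabet that avoid repetitions of exponent at least $\alpha$, or of exponent greater than $\alpha$.
Two properties are proved: (a) any right-extendable word can be joined to any left-extendable word; and (b) any two words that extend to bi-infinite words occur in a single such word, in either prescribed order.
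Both hold for every $\alpha\geq 2$ and every $k$, and for $1<\alpha<2$ when $k\geq 4\lceil 1/(\alpha-1)\rceil+76$.
In these ranges this solves the transition problems of Restivo and Salemi and proves a conjecture of Shur.
Ternary square-free words are included.
The main tool is a procedure for splicing two paths in a de Bruijn graph of varying dimension.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix an alphabet $A$ of size $k$ and a real number $\alpha>1$. Let $F$ be either $[\alpha,\infty)$ or $(\alpha,\infty)$, and let $L$ be the set of finite words over $A$ having no factor with exponent in $F$. We prove two theorems under the hypothesis
\begin{equation}
\label{eq:range}
\alpha\geq 2\qquad\text{or}\qquad k\geq 4\Bigl\lceil \frac{1}{\alpha-1}\Bigr\rceil+76.
\end{equation}

\begin{thm}
\label{thm:trans}
Suppose that \eqref{eq:range} holds.
\begin{thmenumerate}
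\item
If $u\in L$ is right-extendable and $v\in L$ is left-extendable, then $uwv\in L$ for some word $w$.
\item
For rational $\alpha$ there is an algorithm which, given arbitrary $u,v\in L$, decides whether $uwv\in L$ for some $w$, and finds such a $w$ if there is one.
\end{thmenumerate}
\end{thm}

\begin{thm}
\label{thm:atomic}
Suppose that \eqref{eq:range} holds. If $u,v\in L$ are two-sided extendable, then $uwv$ is two-sided extendable for some word $w$.
\end{thm}

The terminology is as follows. A non-empty finite word $w$ has \emph{period} $p\geq 1$ if any two of its letters at distance $p$ are equal. The least period is $\per(w)$, and the \emph{exponent} is $|w|/\per(w)$. A word with exponent in $F$ is \emph{forbidden}, and a finite or infinite word with no forbidden factor is \emph{free}. A finite word is \emph{right-extendable} if it is a prefix of a right-infinite free word, and \emph{left-extendable} in the dual situation. It is \emph{two-sided extendable} if it is a factor of a bi-infinite free word. The set of two-sided extendable words is denoted by $E$.

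The two tasks in Theorem \ref{thm:trans}(ii) are Problems 4 and 5 in a list published by Restivo and Salemi \cite{RS} in 1985, who solved them for binary overlap-free words. Petrova and Shur \cite{PS} proved Theorem \ref{thm:trans} for cube-free words. Rukavicka \cite{Ru1} proved it for $\alpha\geq2$ and $k\geq 3$, with the exception of ternary square-free words. Theorem \ref{thm:atomic} was conjectured for all power-free languages by Shur \cite{Shur} in 2009, and Rukavicka \cite{Ru2} proved it for $\alpha\geq 5$ and $k\geq 3$. These are the strongest earlier results known to us.

Thus Theorem \ref{thm:trans} adds ternary square-free words and all the remaining binary languages. Theorem \ref{thm:atomic} completes the conjecture for $\alpha\geq 2$. Both theorems also cover all but finitely many alphabet sizes for each $\alpha<2$. We do not settle the cases with $\alpha<2$ and $k$ below the bound in \eqref{eq:range}. Note that $L$ is finite when $k<1/(\alpha-1)$, so this bound has the right order of magnitude.

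Our results are related to the work of McDevitt and Ru\v{s}kuc \cite{MR} on the factor ordering. A downward closed set is \emph{atomic} if any two of its members are factors of a third. For sets with finitely many obstructions, they read words as paths in a \emph{factor graph}, the subgraph of a de Bruijn graph induced on the permitted words of one length. Atomicity then becomes a question about joining paths. In this language Theorem \ref{thm:atomic} has the following consequence.

\begin{cor}
\label{cor:atomic}
Suppose that \eqref{eq:range} holds and $E\neq\emptyset$. Then $E$ is atomic, its factor graphs of all dimensions are strongly connected, and some bi-infinite free word contains every member of $E$.
\end{cor}

With finitely many obstructions, two paths through a common vertex of the factor graph can always be spliced there. With infinitely many obstructions no fixed dimension need guarantee this. We show that, for $\alpha\geq 2$, a failed splice produces a new common vertex, usually in another dimension, and that a certain weight increases each time. It then remains to ensure that the splice which eventually succeeds retains $u$ and $v$.

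Several supporting ideas are borrowed. The use of a non-recurrent factor to confine repetitions, and of a tail over a smaller alphabet, comes from \cite{PS,Ru1,Ru2}. The sparsity of long near-repetitions underlies the work of Currie and Shelton \cite{CS} on extendability. The counting in Lemma \ref{la:count} follows Rosenfeld \cite{Ro}.

Section \ref{sec:splice} describes the splicing procedure. For $\alpha\geq 2$, Theorem \ref{thm:trans} is proved in Section \ref{sec:trans}, with an explicit bound on $|w|$, and Theorem \ref{thm:atomic} in Section \ref{sec:atomic}. Section \ref{sec:small} treats $\alpha<2$ by a different argument.

We end with some conventions. Words are indexed by intervals of integers. We write $x[n]$ for a letter, $x[i,j)$ for the factor $x[i]\dots x[j-1]$, and $x_{<c}$ and $x_{\geq c}$ for the two parts into which $c$ cuts $x$. An infinite word is \emph{uniformly recurrent} if each of its factors occurs with bounded gaps. Every infinite word contains all the factors of some bi-infinite uniformly recurrent word; see \cite{Lo} for this and for the classical results of Thue. Two elementary facts are used throughout:
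\begin{enumerate}[label=\textsf{(F\arabic*)},leftmargin=13mm]
\item\label{f:mono}
If $w'$ is a non-empty factor of $w$, then $\per(w')\leq\per(w)$.
\item\label{f:sep}
In a free word, two occurrences of a word of length $r$ are at distance at least $r/(\alpha-1)$.
\end{enumerate}
For the second, two occurrences at distance $d$ span a factor of length $d+r$ with period $d$, and so $(d+r)/d\leq\alpha$.

\section{Paths in de Bruijn graphs: splicing}
\label{sec:splice}

In this section $\alpha\geq 2$, and $x,y$ are free words, finite or infinite.

A \emph{junction} is a triple $J=(i,j,\ell)$ with $\ell\geq 0$ and $x[i,i+\ell)=y[j,j+\ell)$. It is a common vertex of the paths traced by $x$ and $y$ in the de Bruijn graph of dimension $\ell$. We call $\ell$ its \emph{length} and $e:=i+\ell$ its \emph{end}. The \emph{splice} at $J$ is the word $z$ which follows $x$ to this vertex and then follows $y$:
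\[
z[n]=x[n]\quad (n<e),\qquad\qquad z[n]=y[n+j-i]\quad (n\geq i).
\]

Suppose that $z$ is not free. Choose a shortest forbidden factor $z[s,t)$, and let $p$ be its least period. Let $[S,T)$ be the maximal interval containing $[s,t)$ on which $z$ has period $p$. Since $x$ and $y$ are free and $\alpha\geq 2$, this interval is finite, and
\begin{equation}
\label{eq:ST}
S<i,\qquad T>e,\qquad T-S\geq 2p.
\end{equation}
Put
\begin{equation}
\label{eq:succ}
i':=\max(S,i-p),\qquad e':=\min(T-p,e),\qquad j':=i'+p+j-i.
\end{equation}
For $i'\leq n<e'$ we have $x[n]=z[n]=z[n+p]=y[n+p+j-i]$. Hence $J':=(i',j',\ell')$, where $\ell':=e'-i'$, is a junction. We call it a \emph{successor} of $J$.

A \emph{chain} is a sequence of junctions $J_0,J_1,\dots$, each a successor of the one before, continued for as long as possible. If a chain is finite, then its last splice is free. Reversing both words and exchanging their roles takes chains to chains, so every statement about chains has a \emph{mirror image}.

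If $J$ has a successor then $x[i-1]$ exists by \eqref{eq:ST}, and we define
\[
\pi(J):=\per\bigl(x[i-1,e)\bigr).
\]
We will show that the weight $(\pi(J),\ell)$ increases along a chain. This depends on the following property of shortest forbidden factors.

\begin{lemma}
\label{la:min}
In the above notation, $\per\bigl(z[s,t-p)\bigr)=p$.
\end{lemma}

\begin{proof}
The word $z[s,t-p)$ has period $p$. Suppose that it also has a period $r<p$. For $s+r\leq n<t-p$ we have $z[n]=z[n-r]=z[n+p-r]$. Thus $z[s+r,t-r)$ has period $p-r$. From $t-s\geq 2p$ we obtain
\[
\frac{t-s-2r}{p-r}\geq\frac{t-s}{p}.
\]
So $z[s+r,t-r)$ is forbidden and shorter than $z[s,t)$, a contradiction.
\end{proof}

\begin{lemma}
\label{la:step}
Let $J'$ be a successor of $J$. Then $\ell'\geq\pi(J)$. If $J'$ also has a successor, then either $\pi(J')>\pi(J)$, or else $\pi(J')=\pi(J)$ and $\ell'>\ell$.
\end{lemma}

\begin{proof}
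Note that $\pi(J)\leq\ell+1$. In each case below, the assertion about $\pi(J')$ is made only when $J'$ has a successor.

\emph{Case 1: $S<i-p$.}
Here $i'=i-p$ and $e'+p>e$, so $\ell'>\ell$. By periodicity,
\[
x[i'-1,e')=z[i'-1,e')=z[i-1,e'+p).
\]
This word has $x[i-1,e)$ as a prefix, so $\pi(J')\geq\pi(J)$ by \ref{f:mono}.

\emph{Case 2: $S\geq i-p$ and $T-p>e$.}
Here $i'=S<i$ and $e'=e$, so $\ell'>\ell$. The word $x[i'-1,e')$ has $x[i-1,e)$ as a suffix, and again $\pi(J')\geq\pi(J)$.

\emph{Case 3: $S\geq i-p$ and $T-p\leq e$.}
Here $[i',e')=[S,T-p)$, so $\ell'\geq p$. Also $\pi(J)\leq p$, because $x[i-1,e)$ is a factor of $z[S,T)$. The word $x[i'-1,e')=z[S-1,T-p)$ contains $z[s,t-p)$, so its least period is at least $p$ by Lemma \ref{la:min}. It also includes the positions $S-1$ and $S-1+p$, whose letters differ by the maximality of $[S,T)$. Hence $\pi(J')>p\geq\pi(J)$.
\end{proof}

We write $J_h=(i_h,j_h,\ell_h)$ and $e_h=i_h+\ell_h$ for the members of a chain.

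\begin{lemma}
\label{la:chain}
Let $n\geq 1$ be an integer. If $\ell_h\leq n$, then $h\leq\alpha n^2$ and $\ell_g<\alpha n$ for all $g<h$. In particular, a chain whose junctions have bounded length is finite.
\end{lemma}

\begin{proof}
For $g<h$, Lemma \ref{la:step} gives $\pi(J_g)\leq\pi(J_{h-1})\leq\ell_h\leq n$. The word $x[i_g-1,e_g)$ is free, so $\ell_g+1\leq\alpha\pi(J_g)\leq\alpha n$. Hence there are at most $\alpha n^2$ possibilities for $(\pi(J_g),\ell_g)$. These pairs are distinct for $g=0,\dots,h-1$, again by Lemma \ref{la:step}.
\end{proof}

\begin{example}
\label{exa:chain}
Let $F=[2,\infty)$, $x=abcab$ and $y=cabcb$, both words being indexed from $0$. The junction $(5,0,0)$ has $\pi=1$ and splice $abcabcabcb$. Case 1 gives the successor $(2,0,3)$, which has $\pi=3$ and splice $abcabcb$. Case 3 then gives $(0,1,3)$, whose splice $abcb$ is square-free.
\end{example}

\section{Exponents at least two: transitions}
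\label{sec:trans}

As Example \ref{exa:chain} shows, a chain discards parts of $x$ and $y$ as it proceeds. For finite words the loss is easy to control.

\begin{thm}
\label{thm:bound}
Let $\alpha\geq 2$, let $u,v\in L$ with $n:=|u|+|v|\geq 1$, and put $N:=2^{\lfloor\alpha n^2\rfloor}n$. Suppose that $u$ is a prefix of a free word of length $N$, and that $v$ is a suffix of a free word of length $N$. Then there is a word $w$ with $uwv\in L$ and $|uwv|\leq 2N$.
\end{thm}

\begin{proof}
Write the two given words as $x=x[0,N)$ and $y=y[-N,0)$. Take a chain starting at $(N,-N,0)$. It is finite by Lemma \ref{la:chain}.

Consider any one of its steps. Since $S\geq 0$, the inequalities \eqref{eq:ST} give both $T-p\geq p$ and $T-p>e-p$. Hence $T-p>e/2$, and so $e'\geq e/2$. The mirror image of this argument gives $|j'|\geq |j|/2$.

It follows that $e_h\geq n$ and $|j_h|\geq n$ for $h\leq\alpha n^2$. For $h>\alpha n^2$ we have $\ell_h>n$ by Lemma \ref{la:chain}. As $e_h\geq\ell_h$ and $|j_h|\geq\ell_h$, the same two inequalities hold in this case too.

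The last splice is therefore a free word which shares a prefix of length $n$ with $x$ and a suffix of length $n$ with $y$. Its length lies between $|u|+|v|$ and $2N$, so it has the form $uwv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trans} for $\alpha\geq 2$]
We may assume that $uv$ is non-empty. Part (i) follows at once from Theorem \ref{thm:bound}. For (ii), suppose that $uwv\in L$ and $|uwv|>2N$. Applying Theorem \ref{thm:bound} to the prefix and suffix of $uwv$ of length $N$ gives a solution of length at most $2N$. So it suffices to test finitely many words $w$.
\end{proof}

\section{Exponents at least two: atomicity}
\label{sec:atomic}

The estimate $e'\geq e/2$ relied on $x$ having a first letter. For bi-infinite words we proceed in three stages:
\begin{itemize}
\item
We show that a leftmost occurrence of a factor can take the place of a first letter (Lemma \ref{la:anchor}).
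\item
We construct infinitely many free words with few common factors (Lemma \ref{la:family}).
\item
We use these words to replace both tails of a word containing $u$ (Lemma \ref{la:tails}), and do the same for $v$. The two results can then be spliced.
\end{itemize}

\begin{lemma}
\label{la:anchor}
Let $\alpha\geq 2$, and let $x,y$ be bi-infinite free words. Suppose that $x[0,a)$, where $a\geq 1$, has no occurrence in $x$ starting at a negative position. Suppose also that some factor of $x_{<0}$ is not a factor of $y$. Then there is $c\geq a$ such that every chain starting at a junction of the form $(c,j,0)$ is finite and satisfies $e_h\geq a$ for all $h$.
\end{lemma}

\begin{proof}
Choose $K$ so that $x[-K,0)$ is not a factor of $y$. Every junction with $e\geq 0$ then has $i>-K$. Ends do not increase along a chain. So if $e_h\geq a$ for all $h$, then the lengths are less than $e_0+K$, and the chain is finite by Lemma \ref{la:chain}. Call $c\geq a$ \emph{bad} if some chain with $e_0=c$ has $e_h<a$ for some $h$. It suffices to show that only $o(N)$ integers $c\leq N$ are bad.

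First note that $e\geq a$ implies $e'>0$. Otherwise $S+p\leq T-p\leq 0$, and so $[0,a)\subseteq[S+p,T)$. This gives $x[-p,a-p)=x[0,a)$, contrary to hypothesis.

Now take a chain with a bad value of $e_0$, and let $h$ be least with $e_h<a$. Then $e_h>0$, and so $\ell_h<n:=K+a$. By Lemma \ref{la:chain}, we have $h\leq\alpha n^2$, and $J_0,\dots,J_h$ all have length at most $D:=\lceil\alpha n\rceil$.

Consider one of these $h$ steps in which $e'<e$. Then $e'=T-p$ and
\[
\min(T-S-p,\;T-i)=\ell'\leq D.
\]
We have $T-e<p\leq T-S-p$ and $T-e\leq T-i$, and hence $T-e\leq D$. In other words,
\begin{equation}
\label{eq:pred}
e'+p-D\leq e<e'+p.
\end{equation}
Moreover $S\leq e'-p$, and $z$ agrees with $x$ before position $e$. So if $p\geq 2D$, then
\begin{equation}
\label{eq:near}
x[e'-p,\,e'-D)=x[e',\,e'+p-D).
\end{equation}

Fix $e'$, and suppose that \eqref{eq:near} holds for two values $p_2>p_1\geq 2D$. Then $x[e',e'+p_1-D)$ occurs at both $e'-p_1$ and $e'-p_2$. By \ref{f:sep},
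\[
p_2-p_1\geq\frac{p_1-D}{\alpha-1}\geq\frac{p_1}{2\alpha}.
\]
Hence only $O(\log N)$ values $p\leq N+D$ are possible. By \eqref{eq:pred}, each $e'\geq 1$ can therefore be preceded by only $O(\log N)$ values $e\leq N$, including $e=e'$. The implied constant depends only on $\alpha$ and $D$.

There are fewer than $a$ choices for $e_h$. Working backwards from them, the number of bad $c\leq N$ is $O\bigl((\log N)^{\alpha n^2}\bigr)=o(N)$.
\end{proof}

The next lemma supplies leftmost occurrences. It holds for every $\alpha>1$.

\begin{lemma}
\label{la:dich}
Every non-empty $u\in E$ occurs in a bi-infinite free word which either is uniformly recurrent or has a leftmost occurrence of $u$.
\end{lemma}

\begin{proof}
Let $x$ be a bi-infinite free word containing $u$. Suppose that, for every $n$, some occurrence of $u$ has no other occurrence starting in the $n$ positions before it. Then a limit of shifts of $x$ has a leftmost occurrence of $u$. Otherwise $u$ occurs with bounded gaps in a left tail of $x$. In that case any uniformly recurrent word whose factors all occur in this tail contains $u$.
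\end{proof}

Call two infinite words \emph{independent} if they have only finitely many common factors. Two uniformly recurrent words either are independent or have the same factors.

A morphism is \emph{uniform} if the images of all letters have the same positive length. We quote three results.
\begin{enumerate}[label=\textsf{(R\arabic*)},leftmargin=13mm]
\item\label{r:bran}
There is a uniform morphism from a four-letter alphabet to a three-letter alphabet which takes square-free words to square-free words (Brandenburg \cite{Br}).
\item\label{r:ks1}
There is a uniform morphism from a four-letter alphabet to a two-letter alphabet which takes square-free words to words with no factor of exponent greater than $7/3$ (Karhum\"aki and Shallit \cite{KS}).
\item\label{r:ks2}
Let $\mu$ be the morphism $0\mapsto 01$, $1\mapsto 10$. Every binary word with no factor of exponent at least $7/3$ has the form $w_1\mu(w')w_2$, where $|w_1|,|w_2|\leq 2$ and $w'$ again has no such factor \cite{KS}.
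\end{enumerate}

\begin{lemma}
\label{la:family}
Let $\alpha\geq 2$. If $k\geq 3$, or if $k=2$ and $7/3\notin F$, then there is an infinite family of pairwise independent bi-infinite free words.
\end{lemma}

\begin{proof}
Let $\varphi$ be the morphism from \ref{r:bran} or \ref{r:ks1}, as appropriate, defined on $\{1,2,3,4\}$ and with images of length $q$. It takes square-free words into $L$. It is injective on letters, since the image of a square-free word $aba$ cannot be a cube.

For $d\geq 1$, insert the letter $4$ after every $d$th letter of a bi-infinite square-free word over $\{1,2,3\}$. The result is square-free, as deleting the new letters from a square would leave a non-empty square. Let $\sigma_d$ be a uniformly recurrent bi-infinite word all of whose factors occur in it. Then $\varphi(\sigma_d)$ is free and uniformly recurrent.

Fix a bi-infinite word $\tau$, and suppose that it has the same factors as $\varphi(\sigma_d)$. By compactness, for some $r\in\{0,\dots,q-1\}$ the shift of $\tau$ by $r$ equals $\varphi(\sigma)$, where every factor of $\sigma$ occurs in $\sigma_d$. The value of $r$ determines $\sigma$, and the spacing of the letter $4$ in $\sigma$ determines $d$. So at most $q$ of the words $\varphi(\sigma_d)$ share any one set of factors, and infinitely many of them are pairwise independent.
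\end{proof}

\begin{lemma}
\label{la:tails}
Let $\alpha\geq 2$, and let $\mathcal{T}$ be an infinite family of pairwise independent bi-infinite free words. Every non-empty $u\in E$ occurs in a bi-infinite free word which has a left tail in common with $\tau$ and a right tail in common with $\tau'$, for some distinct $\tau,\tau'\in\mathcal{T}$.
\end{lemma}

\begin{proof}
Take $x$ from Lemma \ref{la:dich}. If $x$ is not uniformly recurrent, index it so that the leftmost occurrence of $u$ starts at $0$. At most one member of $\mathcal{T}$ contains all the factors of $x_{<0}$. Choose $\tau'\in\mathcal{T}$ which does not.

We splice $x$ with $\tau'$. If $x$ is uniformly recurrent, then $x$ and $\tau'$ are independent, and every chain is finite by Lemma \ref{la:chain}. Its last splice has a left tail in common with $x$, and so contains every factor of $x$. If $x$ is not uniformly recurrent, Lemma \ref{la:anchor} gives a free splice which agrees with $x$ up to the end of $u$.

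In both cases we obtain a free word $\tilde x$ which has a right tail in common with $\tau'$, contains $u$, and contains a word that is not a factor of $\tau'$. Choose a factor $u'$ of $\tilde x$ which contains $u$ and is not a factor of $\tau'$. It has a rightmost occurrence in $\tilde x$. Let $\tau\in\mathcal{T}$ be different from $\tau'$. The part of $\tilde x$ after this occurrence has a factor that does not occur in $\tau$. The mirror image of Lemma \ref{la:anchor} now gives a free splice of $\tau$ with $\tilde x$ which retains $u'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:atomic} for $\alpha\geq 2$]
We may assume that $u$ and $v$ are non-empty. If $k=1$, or if $k=2$ and $2\in F$, then $L$ is finite and $E$ is empty.

Next let $k=2$, $2\notin F$ and $7/3\in F$. Applying \ref{r:ks2} $r$ times expresses any free word as $w_1\mu^r(w')w_2$ with $|w_1|,|w_2|<2^{r+1}$. So a word of $E$ of length at most $2^r$ is a factor of $\mu^r(ab)$ for some letters $a,b$. It is therefore a factor of the Thue--Morse word, which contains all four words $ab$. The Thue--Morse word is uniformly recurrent and has no factor of exponent greater than $2$. Hence it has a factor $uwv$, and this factor lies in $E$.

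In all other cases Lemma \ref{la:family} applies. Split its family into two infinite parts. Apply Lemma \ref{la:tails} to $u$ with the first part and to $v$ with the second, obtaining words $x$ and $y$. A long factor of $x$ or $y$ has a long factor lying in one of the tails. The four tails come from pairwise independent words, so $x$ and $y$ are independent. Let $K$ exceed the lengths of their common factors.

The two tails of $x$ are independent, so $x$ has a factor which does not occur in its left tail. Any factor containing this one has a leftmost occurrence. We may therefore index $x$ so that $x[0,a)=u_1uu_2$ is a leftmost occurrence, where $|u_2|\geq K$. Dually, we may index $y$ so that $y[-b,0)=v_1vv_2$ is a rightmost occurrence, where $|v_1|\geq K$.

Let $c$ and $c'$ be given by Lemma \ref{la:anchor} and its mirror image. A chain starting at $(c,c',0)$ is finite, and its last junction $(i,j,\ell)$ satisfies $i+\ell\geq a$, $j\leq -b$ and $\ell<K$. Its splice $z$ is bi-infinite and free. Since $i>a-K$, the word $z_{<i}=x_{<i}$ contains $u$. Since $j\leq -b$, the word $z_{\geq i}=y_{\geq j}$ contains $v$.
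\end{proof}

\section{Exponents below two: transitions and atomicity}
\label{sec:small}

Now let $1<\alpha<2$. Lemma \ref{la:min} is no longer available. Instead we extend $u$ and $v$ into two disjoint subalphabets, and then concatenate the results.

Put $m:=1/(\alpha-1)$ and $M:=\lceil m\rceil$. For $p\geq 1$, let $\lambda(p)$ be the least positive integer with $(p+\lambda(p))/p\in F$. A word is free precisely when, for every $p$, it has no factor of length $p+\lambda(p)$ with period $p$. We have $\lambda(p)=\lceil p/m\rceil$ if $\alpha\in F$, and $\lambda(p)=\lfloor p/m\rfloor+1$ otherwise. So each value of $\lambda$ is taken on the integers of a half-open interval of length $m$, and hence at most $M$ times.

For a free word $x$, let $r(c,p)$ be the length of the longest common suffix of $x_{<c}$ and $x_{<c-p}$. Then $r(c,p)<\lambda(p)$. The quantity
\[
W(c):=\sum_{p\,:\,r(c,p)\geq 1}2^{\,r(c,p)-\lambda(p)}
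\]
measures how close $x_{<c}$ is to ending in a forbidden word.

\begin{lemma}
\label{la:avg}
Let $x$ be a free word which is infinite to the right, and let $a\geq 1$. If $r(c,p)\leq c$ for all $c\geq a$ and all $p$, then $W(c)\leq 18$ for infinitely many $c\geq a$.
\end{lemma}

\begin{proof}
Call a term of $W(c)$ \emph{short} if $r(c,p)\leq\lambda(p)/2$, and \emph{long} otherwise.

Two values of $p$ with the same $\lambda(p)$ cannot both have $r(c,p)\geq1$. Indeed, that would give equal letters at distance less than $m$, contrary to \ref{f:sep}. So the short terms of $W(c)$ sum to at most $\sum_{j\geq 2}2^{-\lceil j/2\rceil}=3/2$.

For fixed $p$, divide the positions $c$ with $r(c,p)\geq 1$ into maximal intervals. Along each interval $r(c,p)$ takes the values $1,2,3,\dots$ in turn, so the corresponding terms sum to less than $1$. Suppose that such an interval has a long term at some $c\in[a,N]$. Since $r(c,p)\leq c$, the interval begins at a positive position. So the values $1,\dots,\lfloor\lambda(p)/2\rfloor+1$ are all taken at positions in $[1,N]$, and at least $\lambda(p)/4$ of these values are at least $\lambda(p)/4$. The long terms of $W(a),\dots,W(N)$ therefore sum to at most
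\[
\sum_{c=1}^{N}\ \sum_{p\,:\,r(c,p)\geq\lambda(p)/4}\frac{4}{\lambda(p)}.
\]
Every $p$ in the inner sum has $\lambda(p)\geq 2$. For $h\geq 1$, those with $2^h\leq\lambda(p)<2^{h+1}$ lie in a half-open interval of length $m2^h$. By \ref{f:sep}, any two of them differ by at least $m2^{h-2}$, so there are at most four. Hence the inner sum is at most $\sum_{h\geq1}16/2^h=16$.

Altogether $W(a)+\dots+W(N)\leq 35N/2$ for all $N$, and the lemma follows.
\end{proof}

\begin{lemma}
\label{la:count}
Let $x$ be a free word with $W(c)\leq 18$, and let $B\subseteq A$ have at least $2M+38$ letters. Then $x_{<c}\,\beta$ is free for some right-infinite word $\beta$ over $B$.
\end{lemma}

\begin{proof}
Let $\nu_n$ be the number of $\beta\in B^n$ for which $x_{<c}\,\beta$ is free, so that $\nu_0=1$. We prove by induction that $\nu_{n+1}\geq 2\nu_n$. The lemma then follows by compactness.

Consider the $|B|\nu_n$ one-letter extensions of the words counted by $\nu_n$. If such an extension $\beta$ is not counted by $\nu_{n+1}$, then for some $p$ the word $x_{<c}\,\beta$ has a suffix of length $p+\lambda(p)$ with period $p$.

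If $\lambda(p)\leq n+1$, then $\beta$ is determined by $p$ and its prefix of length $n+1-\lambda(p)$. By induction there are at most $2^{1-\lambda(p)}\nu_n$ such prefixes. Summing over $p$ gives at most $2M\nu_n$ words.

If $\lambda(p)>n+1$, then $\beta$ is determined by $p$ alone, and $r(c,p)\geq\lambda(p)-n-1\geq 1$. Each such $p$ contributes at least $2^{-n-1}$ to $W(c)$. So there are at most $36\cdot2^{n}\leq 36\nu_n$ of them.

Hence $\nu_{n+1}\geq(|B|-2M-36)\nu_n\geq 2\nu_n$.
\end{proof}

\begin{lemma}
\label{la:glue}
Let $B,B'\subseteq A$ be disjoint, and let $n\geq 1$. Let $x$ and $y$ be free words, with $x$ infinite to the right and $y$ infinite to the left. Suppose that, outside the positions $[-n,n)$, all letters of $x$ lie in $B$ and all letters of $y$ lie in $B'$. Then $x_{<c}\,y_{\geq -c'}$ is free for some $c,c'>n$.
\end{lemma}

\begin{proof}
Put $\rho:=2n+1$. There are at most $2n$ words $x[d-\rho,d)$ with $d\in[-n,n)$. By \ref{f:sep}, the occurrences of any one of them are more than $\rho$ apart. Hence there are arbitrarily large $c$ for which $x[c-\rho,c)$ is none of these words. Dually, there are arbitrarily large $c'$ for which $y[-c',-c'+\rho)$ is none of the words $y[d+1,d+1+\rho)$ with $d\in[-n,n)$. Choose such $c$ and $c'$, both greater than $n+m(4n+2\rho)$.

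Let $z:=x_{<c}\,y_{\geq -c'}$, indexed so that the second part starts at $0$. Suppose that $z[s,t)$ has period $p$ and length $p+\lambda(p)$. As $x$ and $y$ are free, $s<0<t$. We have $z[q]=z[q+p]$ for each of the $\lambda(p)$ integers $q\in[s,t-p)$.

Call such a $q$ \emph{crossing} if $q<0\leq q+p$. At least one $q$ is crossing. For a crossing $q$, either $z[q]\notin B$ or $z[q+p]\notin B'$. It follows that at most $4n$ values are crossing, and that $p>\min(c,c')-n$. Hence $\lambda(p)\geq p/m>4n+2\rho$. So at least $\rho$ values satisfy $q<-p$, or at least $\rho$ satisfy $q\geq 0$.

In the first case $z[-p]=z[0]\in B'$, and so $d:=c-p$ lies in $[-n,n)$. But we also have $x[d-\rho,d)=x[c-\rho,c)$, contradicting the choice of $c$. The second case contradicts the choice of $c'$ in the same way.
\end{proof}

For the two remaining proofs, we use \eqref{eq:range} to fix disjoint sets $B,B'\subseteq A$ of size $2M+38$.

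\begin{proof}[Proof of Theorem \ref{thm:trans} for $\alpha<2$]
(i) Let $u$ be a prefix of a free word $x[0,\infty)$. Here $r(c,p)\leq c$ always holds. By Lemmas \ref{la:avg} and \ref{la:count}, $u$ is a prefix of a right-infinite free word with a tail over $B$. Dually, $v$ is a suffix of a left-infinite free word with a tail over $B'$. Apply Lemma \ref{la:glue} to these two words, with $n$ so large that $[-n,n)$ also covers $u$ and $v$. The result is a free word $uwv$.

(ii) For $n=0,1,2,\dots$, test all words $w$ of length $n$, and stop if $uwv\in L$. Also stop, with a negative answer, if none of the words $uw$ is free or none of the words $wv$ is free. This answer is correct, since no longer $w$ can then succeed. If the second condition never arises, then $u$ is right-extendable and $v$ is left-extendable by compactness. In that case the procedure stops by (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:atomic} for $\alpha<2$]
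We may assume that $u$ and $v$ are non-empty. We first find a bi-infinite free word with a position $c$ such that $W(c)\leq 18$ and $u$ occurs before $c$. Take $x$ from Lemma \ref{la:dich}.

If $u$ has a leftmost occurrence $x[0,a)$, then $r(c,p)<c$ for all $c\geq a$, and Lemma \ref{la:avg} applies. If $x$ is uniformly recurrent, apply that lemma to $x_{\geq 0}$. Shift $x$ so as to bring the resulting positions to $0$, and take a limit of these shifts. Each term of $W(0)$ depends on finitely many letters, so the limit has $W(0)\leq 18$. Every left tail of the limit contains $u$.

Lemma \ref{la:count} now gives a bi-infinite free word which contains $u$ and has a right tail over $B$. If this word has a letter outside $B$, choose a factor containing both that letter and $u$. This factor has a rightmost occurrence. By the mirror images of Lemmas \ref{la:avg} and \ref{la:count}, we can replace a left tail preceding this occurrence with a word over $B$.

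Thus $u$ occurs in a bi-infinite free word with only finitely many letters outside $B$. The same holds for $v$ and $B'$. Lemma \ref{la:glue}, with $n$ sufficiently large, gives a bi-infinite free word in which $u$ precedes $v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:atomic}]
Atomicity is immediate from Theorem \ref{thm:atomic}. If $u,v\in E$ have the same length, then a word $uwv\in E$ traces a path from $u$ to $v$ in the factor graph of that dimension. Finally, list $E$ as $u_1,u_2,\dots$ and put $w_0:=u_1$. By Theorem \ref{thm:atomic} we can choose $w_n\in E$ which contains $u_n$ and extends $w_{n-1}$ by at least one letter on each side. The limit of the words $w_n$ is the required bi-infinite word.
\end{proof}

\end{document}
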